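\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\SPEX}{\mathrm{SPEX}}
\newcommand{\one}{\mathbf{1}}

\title{Spectral extremal graphs of every order for intersecting even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ consist of $t$ even cycles $C_{2k_1},\ldots,C_{2k_t}$ sharing one vertex, and let $\kappa=\sum_i(k_i-1)$. Desai found the $n$-vertex $F$-free graph of maximum spectral radius when $n$ is sufficiently large in terms of $F$. We solve the problem for every $n$, provided that $\kappa$ exceeds an absolute constant and some cycle has length at least six. Desai's graph is the unique extremal graph for $n\ge n_0=3\kappa+3t+t(t-1)/\kappa$, and it is not extremal for $|V(F)|\le n<n_0-1$. When all the cycles have length four and $t$ is large, the exact threshold is $7t-3$. For one long cycle $C_{2k}$, the extremal graph consists of two cliques sharing a vertex if $2k\le n<3k$, and is the graph conjectured by Nikiforov if $n\ge 3k$.
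\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,F)$ counts the edges of a densest $n$-vertex graph with no subgraph isomorphic to $F$. Its spectral counterpart $\spex(n,F)$ is the largest adjacency spectral radius $\lambda(G)$ of such a graph, and $\SPEX(n,F)$ is the set of graphs attaining it. For bipartite $F$ the spectral problem can often be solved although the edge problem is open, and three graphs occur repeatedly as its solution. They are $S_{n,k}=K_k\vee(n-k)K_1$, the graph $S^+_{n,k}$ that has one further edge, and $F_{n,k}=K_k\vee M_{n-k}$, where $M_m$ is a maximum matching on $m$ vertices.

Nikiforov \cite{Nik} conjectured that $\SPEX(n,C_{2k})=\{S^+_{n,k-1}\}$ for $k\ge3$ and large $n$. This was proved by Zhai and Lin \cite{ZL} for $k=3$ and by Cioab\u a, Desai and Tait \cite{CDT} in general. Desai extended the result to the graph $F=C_{2k_1,\ldots,2k_t}$ formed by $t$ even cycles that share one vertex and are otherwise disjoint. Throughout the paper $F$ denotes this graph, $2\le k_1\le\cdots\le k_t$, and
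\[
\kappa=\sum_{i=1}^t(k_i-1),\qquad h=2\kappa+t=|V(F)|-1,\qquad a=k_1-1 .
\]

\begin{theorem}[Desai \cite{Desai}]\label{thm:desai}
For fixed $F$ and sufficiently large $n$, the only graph in $\SPEX(n,F)$ is $S^+_{n,\kappa}$ if $k_t\ge3$, and $F_{n,t}$ if $k_t=2$.
\end{theorem}

Byrne, Desai and Tait \cite{BDT} carried the case $k_t\ge 3$ over to the matrices $A_\alpha$, again for large $n$. Li and Ning \cite{LN} asked how large $n$ has to be for a single cycle. The best answer so far is due to Kuang, Liu, Sun, Wang and Zeng \cite{Kuang}: there is a constant $C$ such that $\SPEX(n,C_{2k})=\{S^+_{n,k-1}\}$ whenever $k$ is large and $n\ge Ck$. Their theorem also covers $A_\alpha$. In a related direction, Ning and Zhai \cite{NZ} found the asymptotically longest range of cycle lengths forced by $\lambda(G)>\sqrt{\lfloor n^2/4\rfloor}$. We know of no linear threshold for $t\ge2$.

Our main theorem removes the assumption on $n$. If $n\le h$ then $K_n$ is $F$-free, so let $n>h$. Let $\mathcal Y$ be the set of graphs on $n-h$ vertices of the form
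\[
jK_{2a}\cup K_r\quad(j\ge 0,\ 0\le r<2a)\qquad\text{or, when } a\ge2,\qquad jK_{2a}\cup S^+_{r,a-1}\quad(j\ge0,\ r>2a),
\]
and put
\[
\mathcal K=\{K_1\vee(K_{h-1}\cup Y):Y\in\mathcal Y\},\qquad n_0=3\kappa+3t+\frac{t(t-1)}{\kappa}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa_0$ such that, if $\kappa\ge\kappa_0$, $k_t\ge3$ and $n>h$, then
\[
\SPEX(n,F)\subseteq\{S^+_{n,\kappa}\}\cup\mathcal K .
\]
Moreover, $\SPEX(n,F)=\{S^+_{n,\kappa}\}$ if $n\ge n_0$, and $\SPEX(n,F)\subseteq\mathcal K$ if $n<n_0-1$.
\end{theorem}

All the listed graphs are $F$-free, so $\spex(n,F)$ is the largest of their spectral radii. For $4$-cycles we obtain the exact threshold.

\begin{theorem}\label{thm:four}
Let $k_1=\cdots=k_t=2$, $t\ge\kappa_0$ and $n>3t$. If $n\ge7t-3$, then $\SPEX(n,F)=\{F_{n,t}\}$. If $n\le7t-4$, then $F_{n,t}$ is not extremal, and $\spex(n,F)=3t-1+o(1)$ as $t\to\infty$.
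\end{theorem}

The case $t=1$ of Theorem \ref{thm:main} settles the spectral problem for long even cycles at every order.

\begin{corollary}\label{cor:cycle}
For all sufficiently large $k$, the only graph in $\SPEX(n,C_{2k})$ is $K_1\vee(K_{2k-2}\cup K_{n-2k+1})$ if $2k\le n<3k$, and $S^+_{n,k-1}$ if $n\ge3k$.
\end{corollary}

\begin{remark}
Only finitely many $F$ have $\kappa<\kappa_0$, and Theorem \ref{thm:desai} applies to each of them. Hence, for an absolute constant $C$, the conclusion of Theorem \ref{thm:desai} holds for every $F$ once $n\ge n_0+C$. Here $n_0<7\kappa$. For the same reason, $\spex(n,F)$ is now determined for all but finitely many pairs $(n,F)$ with $k_t\ge3$.
\end{remark}

\begin{remark}
Our proof uses the regularity lemma and gives no useful value of $\kappa_0$. Some condition on $\kappa$ is necessary for the stated threshold. For $F=C_6$ we have $n_0=9$, but the $C_6$-free graph $K_1\vee2K_4$ has spectral radius $(3+\sqrt{41})/2>4.5>\lambda(S^+_{9,2})$.
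\end{remark}

\section{Organization and Notation}

We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $d_U(v)=|N(v)\cap U|$. The numbers of edges inside $U$, and between disjoint sets $U$ and $W$, are $e(U)$ and $e(U,W)$. For a vector $x$ we put $x(U)=\sum_{v\in U}x_v$, and $x_U$ is the restriction of $x$ to $U$. The path $P_\ell$ has $\ell$ vertices, and a \emph{cherry} is a copy of $P_3$.

The common vertex of the cycles of $F$ is its \emph{center}. Any other vertex is \emph{even} or \emph{odd} according to its distance from the center. There are $\kappa\ge h/3$ even vertices and $\kappa+t\ge h/2$ odd vertices. Number the even vertices of each cycle $1,2,\ldots$ in cyclic order, and call those whose number is $1$ modulo $3$ \emph{sites}. There are at least $\kappa/3$ sites. The \emph{flanks} of a site are the vertices reached from it by two steps along its cycle. No flank is a site, and no vertex other than the center occurs twice as a flank. To \emph{place a cherry on a site} is to map the site and its two neighbors to that cherry.

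If $Y$ is $P_{2a+1}$-free, then $G_Y=K_1\vee(K_{h-1}\cup Y)$ is $F$-free, because every cycle of length at least $2a+2$ in $G_Y$ lies in the clique of order $h$. This applies to all $Y\in\mathcal Y$. The graph $S^+_{n,\kappa}$ is $F$-free because deleting $\kappa$ vertices from $F$ leaves at least two edges. When $k_t=2$ such a deletion leaves a cherry, so $F_{n,t}$ is $F$-free as well.

We argue by contradiction along a sequence of triples $(F,n,G)$ with $\kappa\to\infty$, $n>h$ and $G\in\SPEX(n,F)$. Asymptotic notation refers to this sequence and is uniform over vertices. We pass to subsequences freely. Since $F$ has no bridge, $G$ is connected. Let $V=V(G)$ and $\lambda=\lambda(G)$, and scale the Perron vector $x$ so that its largest entry is $x_z=1$. Comparison with $G_Y$ and with $S_{n,\kappa}$ gives
\begin{equation}\label{eq:basic}
\lambda>h-1\ge 2\kappa,\qquad\lambda(\lambda-\kappa+1)\ge\kappa(n-\kappa),\qquad\text{and hence}\qquad\lambda^2\ge\kappa n .
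\end{equation}
A nonempty vertex set is \emph{dense} if it has at most $(1+o(1))h$ vertices and induces minimum degree at least $0.9h$. It is a \emph{near-clique} if it has $(1+o(1))h$ vertices and induces minimum degree $(1-o(1))h$.

Section \ref{sec:lemmas} contains the counting and embedding tools. In Section \ref{sec:structure} we show that $G$ either is the graph of Theorem \ref{thm:desai} or is built around a dense set of exactly $h$ vertices. Section \ref{sec:proof} determines the rest of $G$ in the second case and proves the theorems. Section \ref{sec:minor} treats minors.

The use of walks of length two from a vertex goes back to \cite{Nik,CDT,Desai}. Our treatment of the range $n/\kappa\to\infty$ combines a bound on the total Perron weight with integration over level sets, as is done for one cycle in \cite{Kuang}. The regularity lemma was applied to spectral problems on cycles in \cite{NZ}. Weighted fractional tilings and their duals are familiar from tiling and tree embedding problems \cite{MMS,DPRS}, and the competition between a clique and a split graph also appears for bipartite tilings \cite{GH}.

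\section{Lemmas from spectral and extremal graph theory}\label{sec:lemmas}

\begin{lemma}\label{lem:local}
Let $H$ be $F$-free, $v\in V(H)$, $A=N(v)$ and $X\subseteq V(H)\setminus\{v\}$. Then
\[
\sum_{u\in X}d_A(u)\le(\kappa-1)|A|+8\kappa|X| .
\]
In particular, $\lambda(H)\le3\sqrt{\kappa|V(H)|}$.
\end{lemma}

\begin{proof}
The graph $H-v$ has no $t$ disjoint paths of orders $2k_1-1,\ldots,2k_t-1$ with all ends in $A$. If $e(A\setminus X,X)>(\kappa-1)|A|+(\kappa+t-1)|X|$, then repeated deletion of vertices leaves a nonempty bipartite graph with degrees at least $\kappa$ in $A\setminus X$ and at least $\kappa+t$ in $X$. The paths can be found in it greedily, a contradiction.

Next form the bipartite graph on disjoint copies of $A\cap X$ and $X$, with adjacency inherited from $H$. A subgraph of minimum degree $h$ would again give the paths, since they have $h$ vertices in total. So this graph has at most $2(h-1)|X|$ edges. Adding the two bounds proves the inequality. Taking $X=V(H)\setminus\{v\}$ shows that the square of the adjacency matrix has row sums at most $9\kappa|V(H)|$.
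\end{proof}

We need a Tur\'an bound in which the coefficient of $n^{3/2}$ does not grow with $\kappa$.

\begin{lemma}\label{lem:turan}
For $n\ge\kappa$ we have $\ex(n,F)=O(n^{3/2}+\kappa^{2/3}n^{4/3})$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $d$ be the least integer exceeding $2\max\{\sqrt n,(\kappa^2n)^{1/3}\}$, so that $d>2\kappa$. A graph with $2(2d+h)n$ edges has a bipartite subgraph of minimum degree at least $2d+h$. We find the cycles of $F$ there one at a time, deleting the used vertices other than the center. It therefore suffices to show that, in a bipartite graph with at most $n$ vertices and minimum degree at least $2d$, each vertex $v$ lies on a $C_{2\ell+2}$ for every $1\le\ell\le\kappa$.

Fix a set $A$ of $d$ neighbors of $v$. As $d(2d-1)>n$, two of them have a second common neighbor, which settles $\ell=1$. Let $\ell\ge2$. We are done if the graph between $A$ and $N(A)\setminus\{v\}$ has a subgraph of minimum degree $\kappa+1$. Otherwise every $S\subseteq A$ satisfies $(2d-1)|S|\le\kappa(|S|+|N(S)\setminus\{v\}|)$. By Hall's theorem there are disjoint sets $C_u\subseteq N(u)\setminus\{v\}$, for $u\in A$, each of size $b=\lfloor d/\kappa\rfloor$.

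At each vertex of $\bigcup C_u$ keep exactly $d$ edges that avoid $A$. This gives $bd^2>4\kappa n$ edges. Repeatedly delete vertices of degree at most $\kappa$, and call the result $H$. At most $\kappa n$ edges are lost, so more than $d/2$ of the sets $C_u$ contain a vertex of degree at least $d/2$ in $H$. Since $d^2/4>n$, some vertex $w$ is adjacent in $H$ to vertices $y\in C_u$ and $y'\in C_{u'}$ with $u\ne u'$. Grow a path with $2\ell-3$ edges from $w$ in $H-\{y,y'\}$. It ends at some $y''\in C_{u''}$, and by symmetry we may assume $u''\ne u$. Then $vuyw\cdots y''u''v$ is the required cycle.
\end{proof}

For graphs of order $O(\kappa)$, the absence of $F$ yields a fractional cover. Put $\beta=1+t/\kappa$, so that $h=(1+\beta)\kappa$.

\begin{lemma}\label{lem:cover}
Let $H$ be an $F$-free graph of order $O(\kappa)$. One can delete $o(\kappa^2)$ edges to obtain a graph $H'$ with the following property. For every vertex $v$ there is a function $c:V(H)\to[0,1]$ with $\sum_uc_u\le(1+o(1))\kappa$ such that
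\[
c_y+\beta c_w\ge1\qquad\text{whenever } vw,wy\in E(H').
\]
\end{lemma}

\begin{proof}
We may assume $|V(H)|>\kappa$. Fix a small $\gamma>0$. We prove the statement with errors $O(\gamma\kappa^2)$ and $O(\gamma\kappa)$, and then let $\gamma$ tend to zero slowly.

Apply the degree form of the regularity lemma \cite{KS} with $\varepsilon=\gamma^3$. After deleting $O(\gamma\kappa^2)$ edges we obtain a graph $H'$ consisting of $O(\varepsilon\kappa)$ isolated vertices and boundedly many independent clusters of a common size $\ell$. Every pair of clusters is $\varepsilon$-regular, with density zero or at least $\gamma$. Let $A=N_{H'}(v)$. We may assume $A\neq\emptyset$, so $v$ lies in a cluster $V_1$.

A \emph{cell} is a set $V_i\cap A$ or $V_i\setminus(A\cup\{v\})$, with $V_i$ a cluster, that has at least $3\gamma\ell$ vertices. An ordered pair $(P,P')$ of cells is \emph{usable} if $P'\subseteq A$ and the two clusters have positive density. Note that $P_0=V_1\setminus\{v\}$ is a cell, and that $(P_0,P')$ is usable for every cell $P'\subseteq A$. Consider nonnegative weights $f$ on the usable pairs such that
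\begin{equation}\label{eq:lp}
\sum_{P'}f(P,P')+\beta\sum_{P'}f(P',P)\le|P|-2\gamma\ell\qquad\text{for every cell }P .
\end{equation}

Suppose that some such $f$ has total weight $\kappa$. On each cycle of $F$ mark every $\lceil\sqrt\kappa\,\rceil$th even vertex, and assign these $O(\sqrt\kappa)$ vertices to $P_0$. Deleting them and the center cuts $F$ into paths of order $O(\sqrt\kappa)$ with odd ends. For each path independently choose a usable pair $(P,P')$ with probability $f(P,P')/\kappa$, and assign its even vertices to $P$ and its odd vertices to $P'$. The expected number of vertices so assigned to a cell is at most the left side of \eqref{eq:lp}, and the variance is $O(\kappa^{3/2})$. By Chebyshev's inequality, some assignment gives each cell $P$ at most $|P|-\gamma\ell$ vertices, including the marked ones.

Map the center to $v$, and embed the $t$ remaining paths of $F$ vertex by vertex into the assigned cells. Every cell always has at least $\gamma\ell$ unused vertices. Choose each image to have at least $(\gamma-\varepsilon)\gamma\ell>\varepsilon\ell$ unused neighbors in the cell of the next vertex. By regularity this excludes at most $\varepsilon\ell$ candidates, so a choice always exists. The ends of the paths lie in $A$, and we have found $F$, a contradiction.

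Thus the maximum total weight is less than $\kappa$. Linear programming duality gives numbers $c_P\in[0,1]$ with $c_P+\beta c_{P'}\ge1$ on usable pairs and $\sum_Pc_P(|P|-2\gamma\ell)<\kappa$. Give the vertices of $P$ the value $c_P$, and give the $O(\gamma\kappa)$ vertices outside the cells the value $1$.
\end{proof}

The next two lemmas concern dense sets in $G$.

\begin{lemma}\label{lem:complete}
Let $X$ be dense, and let $W$ be a set of $o(h)$ non-central vertices of $F$ with $h+1-|W|\le|X|$. Every embedding into $G[X]$ of an induced subgraph of $F-W$ that has $o(h)$ vertices and contains the center extends to an embedding of $F-W$ into $G[X]$.
\end{lemma}

\begin{proof}
Each vertex of $X$ has at most $0.11h$ non-neighbors in $X$. First embed greedily the even vertices of $F-W$ that have an embedded neighbor. At least $0.3h$ even vertices remain. Map them to unused vertices in a way that covers all unused non-neighbors of the image of the center.

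At least $0.49h$ odd vertices remain, and at least as many vertices of $X$ are unused. Each of these odd vertices can be mapped to all but $0.22h$ of the unused vertices. Each unused vertex can receive all but $0.22h$ of the odd vertices, since even vertices have degree two. Hall's theorem completes the embedding.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $X$ be dense and $p=h-|X|$. Then $p\ge0$, and the following hold.
\begin{enumerate}
\item[(i)] Suppose $p=o(h)$. For no $v\in X$ are there $p+1$ disjoint cherries with ends in $N(v)\cap X$ and middle vertices outside $X$.
\item[(ii)] Suppose $p=o(h)$. There are sets $C\subseteq V\setminus X$ and $C'\subseteq X$, with $|C|\le2p+1$ and $|C'|\le4p+2$, such that every vertex outside $X\cup C$ has at most one neighbor in $X\setminus C'$.
\item[(iii)] Suppose $p=0$ and $k_t\ge3$. No two vertices of $X$ are joined by a path with one, two or three interior vertices, all outside $X$. No $C_{2a+2}$ meets $X$ in exactly one vertex.
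\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:complete} with $W=\emptyset$ gives $p\ge0$. For (i), map the center to $v$, place the cherries on sites, and let $W$ consist of these sites.

For (ii), suppose that there are $2p+2$ disjoint cherries with ends in $X$ and middle vertices outside $X$. A random vertex of $X$ is adjacent to both ends of a given cherry with probability above $1/2$, which contradicts (i). So we may take $C$ and $C'$ to be the middle vertices and the ends of a maximal family of such cherries.

For (iii), map an initial segment of the longest cycle of $F$, starting at the center, to the given path, and let $W$ be the interior of that segment. Its ends are nonadjacent in $F$, so Lemma \ref{lem:complete} gives a copy of $F$. Given a cycle as in the last statement, map the center to its vertex in $X$, and apply Lemma \ref{lem:complete} with $W$ a single vertex of the shortest cycle of $F$. Then use the given cycle in place of the shortest one.
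\end{proof}

Finally, we record a theorem on paths. The \emph{Kelmans operation} from $u$ to $v$ replaces the edge $uw$ by $vw$ for every $w\in N(u)\setminus N[v]$. A parameter of connected graphs is \emph{feasible} if no Kelmans operation decreases it, and adding an edge, possibly to a new vertex, strictly increases it. For $0\le s\le a-1$ and $\nu\ge2a$ let
\[
W_s(\nu)=K_s\vee\bigl(K_{2a-2s}\cup(\nu-2a+s)K_1\bigr).
\]
This graph has $\nu$ vertices and is $P_{2a+1}$-free, and $W_{a-1}(\nu)=S^+_{\nu,a-1}$.

\begin{theorem}[Ai, Lei, Ning and Shi \cite{ALNS}]\label{thm:alns}
Let $a\ge2$ and $\nu\ge2a+1$. A graph that maximizes a feasible parameter among the connected $P_{2a+1}$-free graphs of order $\nu$ is $W_s(\nu)$ for some $1\le s\le a-1$.
\end{theorem}

\section{Structural results for extremal graphs}\label{sec:structure}

The first lemma will be applied both to $G$ and to a subgraph of $G$.

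\begin{lemma}\label{lem:stability}
Let $H$ be an $F$-free graph of order $\nu=O(\kappa)$ with $\lambda(H)\ge(1-o(1))h$ and $\lambda(H)(\lambda(H)-\kappa)\ge\kappa(\nu-\kappa)-o(\kappa^2)$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item[(a)] $\nu\ge(3/2-o(1))h$, and $(1-o(1))\kappa$ vertices have degree $(1-o(1))\nu$.
\item[(b)] $\lambda(H)=(1+o(1))h$, and $H$ contains a near-clique.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the graph $H'$ of Lemma \ref{lem:cover}. The deleted edges form a graph of spectral radius $o(\kappa)$, so $\rho=\lambda(H')=\lambda(H)-o(\kappa)$. Let $y$ be a nonnegative eigenvector for $\rho$ with largest entry $y_v=1$. Put $A=N(v)$, so that $y(A)=\rho$, and let $c$ be the function given for $v$.

For $0<\theta<\theta_0=1/(1+\beta)$ let
\[
U=\{u:c_u\ge\theta\},\qquad L=\{u:c_u>1-\beta\theta\}\subseteq U,\qquad\varphi(\theta)=|U|+\beta|L| .
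\]
A vertex $u$ contributes $\min\{c_u,\theta_0\}+\max\{c_u-\theta_0,0\}=c_u$ to $\int_0^{\theta_0}\varphi$. So the mean of $\varphi$ is at most $(1+o(1))h$. All neighbors of a vertex of $A\setminus U$ lie in $L$, and therefore
\begin{equation}\label{eq:cover}
\rho(\rho-|U|)\le\rho\bigl(\rho-y(A\cap U)\bigr)=\rho\,y(A\setminus U)\le e(A\setminus U,L)\le|L|(\nu-|U|).
\end{equation}

Take any $\theta$ with $\varphi(\theta)\le(1+o(1))h$. Pass to a subsequence on which $\rho/\kappa$, $\nu/\kappa$, $|U|/\kappa$, $|L|/\kappa$ and $\beta$ tend to $\Lambda$, $N$, $r$, $s$ and $b$. Then $\Lambda\ge1+b\ge2$, $N\le\Lambda^2-\Lambda+1$ and $s\le r\le1+b(1-s)$, so $s\le1$. By \eqref{eq:cover},
\begin{align*}
\Lambda^2-s(\Lambda^2-\Lambda+1)&\le\Lambda^2-sN\le r(\Lambda-s)\\
&\le\bigl(1+b(1-s)\bigr)(\Lambda-s)\le\bigl(1+(\Lambda-1)(1-s)\bigr)(\Lambda-s).
\end{align*}
The last expression minus the first is $-(\Lambda-1)s(1-s)$. Hence $s\in\{0,1\}$, and equality holds throughout. In particular $\varphi(\theta)=(1+o(1))h$, and the inequalities in \eqref{eq:cover} are tight up to $o(\kappa^2)$. This gives $y(A\cap U)=|U|-o(\kappa)$.

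Applied to a minimizer of $\varphi$, this argument shows that $\min\varphi\ge(1-o(1))h$. In view of the bound on the mean, there is a $\theta=\theta_0-o(1)$ with $\varphi(\theta)\le(1+o(1))h$. Apply the argument again to this $\theta$.

Suppose $s=1$. Then $r=1$ and $N=\Lambda^2-\Lambda+1\ge3\Lambda/2$. By tightness, only $o(\kappa^2)$ edges between $U$ and its complement are missing, and only $o(\kappa)$ vertices lie outside $A$. The weight outside $U$ is thus $\rho-\kappa+o(\kappa)$. Summing the eigenvalue equation over $U$ gives $\rho\kappa\le2e(U)+\kappa(\rho-\kappa)+o(\kappa^2)$. So only $o(\kappa^2)$ edges are missing inside $U$ as well, and (a) holds.

Suppose $s=0$. Then $r=\Lambda=1+b$. Every neighbor of a vertex of $A\setminus L$ lies in
\[
U'=\{u:c_u\ge1-\beta(1-\beta\theta)\}\supseteq U .
\]
The threshold defining $U'$ is $\theta_0-o(1)$, so $|U'|\le(1+o(1))h$. On the other hand $2e(U')\ge\rho\,y((A\cap U)\setminus L)=(1-o(1))h^2$. Removing $o(h)$ vertices from $U'$ leaves a near-clique, and (b) holds.
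\end{proof}

\begin{lemma}\label{lem:types}
Along a subsequence, $G$ is of one of the following types.
\begin{description}
\item[Split type:] $n\ge(3/2-o(1))h$, and $(1-o(1))\kappa$ vertices have degree $(1-o(1))n$ and Perron weight $1-o(1)$.
\item[Clique type:] $\lambda=(1+o(1))h$, and $G$ contains a near-clique.
\end{description}
\end{lemma}

\begin{proof}
If $n=O(\kappa)$, apply Lemma \ref{lem:stability}. A vertex $u$ of degree $n-o(\kappa)$ has $\lambda x_u\ge x(V)-o(\kappa)\ge\lambda-o(\kappa)$, as required.

Now let $n/\kappa\to\infty$, and define $\delta>0$ by $x(V)=\delta^2n$. Since $\lambda x(V)\le2e(G)$, Lemma \ref{lem:turan} and \eqref{eq:basic} give $\delta^2=O(\kappa^{-1/2}+(\kappa/n)^{1/6})=o(1)$. For a vertex $v$, put $X_\theta=\{u\ne v:x_u>\theta\}$. Then
\[
\kappa nx_v\le\lambda^2x_v=d(v)x_v+\int_0^1\sum_{u\in X_\theta}d_{N(v)}(u)\,d\theta .
\]
By Lemma \ref{lem:local} the right side is at most $\kappa d(v)+8\kappa x(V)$, so $d(v)\ge(x_v-8\delta^2)n$. For $v=z$, use Lemma \ref{lem:local} only when $\theta\le1-\delta$, and bound the integrand by $n|X_{1-\delta}|$ otherwise. This gives
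\[
\kappa n\le n+(1-\delta)(\kappa-1)n+8\kappa\delta^2n+\delta n|X_{1-\delta}| .
\]
Hence $|X_{1-\delta}|\ge\kappa-1-8\delta\kappa$, and $G$ is of split type.
\end{proof}

\begin{lemma}\label{lem:split}
If $G$ is of split type, then $G=S^+_{n,\kappa}$ when $k_t\ge3$, and $G=F_{n,t}$ when $k_t=2$.
\end{lemma}

\begin{proof}
Let $Q$ consist of $q=\kappa-j$ of the vertices given by Lemma \ref{lem:types}, where $0\le j=o(\kappa)$. Any two of them have more than $h+1$ common neighbors. Put $\Gamma=\sum_{u\in Q}x(V\setminus N[u])$, and let $v_0\in Q$ give the smallest summand. Call a vertex $v\notin Q$ \emph{good} if it is adjacent to $v_0$ and $d_Q(v)\ge2q/3$, and \emph{bad} otherwise. There are $o(n)$ bad vertices, and their total weight is at most $4\Gamma/q$. An edge or a cherry of $G-Q$ is \emph{good} if both its ends are good.

\begin{claim}
There are no $j+1$ disjoint good cherries. If $k_t\ge3$, there is no disjoint family of $j$ good cherries and two good edges.
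\end{claim}

\begin{proof}
In the first case map the center to $v_0$ and place the cherries on sites. Map each non-central flank of these sites to an unused vertex of $Q$ adjacent to the relevant end of its cherry. Map the other even vertices to the rest of $Q$, which is possible as $\kappa-j-1=q-1$. Each remaining odd vertex has both neighbors mapped into $Q$, so these vertices can be embedded greedily. This gives a copy of $F$.

In the second case let the edges be $u_1u_2$ and $u_3u_4$, and let $w\in Q\setminus\{v_0\}$ be adjacent to $u_2$ and $u_3$. Begin the longest cycle with $v_0u_1u_2wu_3u_4$. If it has length more than six, continue with a new neighbor of $u_4$ in $Q$. Place the cherries on sites other than those numbered $1$ and $4$ on this cycle. Exactly $\kappa-j-2=q-2$ even vertices have to go to $Q\setminus\{v_0,w\}$, and we finish as before.
\end{proof}

Let $\Delta=3j+6$, and let $J$ be the set of vertices outside $Q$ with at least $\Delta$ good neighbors. Good cherries with middle vertices in $J$ can be chosen greedily, so the claim gives $i=j-|J|\ge0$. Let $R$ and $D$ be the sets of good and of bad vertices outside $J$. For the same reason, $G[R]$ has no $i+1$ disjoint cherries. Its maximum degree is less than $\Delta$, so it consists of a matching and at most $3i\Delta$ further edges. If $i=0$ and $k_t\ge3$, it has at most one edge.

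Form $G_1$ by deleting the edges inside $D$ and between $D$ and $R$, and then joining each vertex of $Q\cup J$ to all other vertices. The added edges increase the quadratic form at $x$ by at least $(1-o(1))\Gamma$. The deleted edges decrease it by at most $E+2\Delta x(D)$, where $E=x_D^TA(G[D])x_D$. The eigenvalue equation on $D$ gives
\[
\lambda\|x_D\|^2\le(\kappa+\Delta)x(D)+E,
\]
while Lemma \ref{lem:local} and \eqref{eq:basic} give $E\le3\sqrt{\kappa|D|}\,\|x_D\|^2=o(\lambda)\|x_D\|^2$. Hence $E+2\Delta x(D)=o(\kappa)x(D)=o(\Gamma)$, and so $\lambda(G_1)>\lambda$ if $\Gamma>0$. If $\Gamma=0$, then $D=\emptyset$ and $G\subseteq G_1$. In both cases $\rho=\lambda(G_1)\ge\lambda$, with equality only if $G=G_1$.

If $i=0$, then $G_1$ is a subgraph of the $F$-free graph named in the lemma, and extremality finishes the proof. Suppose $i\ge1$. Scale the Perron vector of $G_1$ to have its largest entry $1$ on the $\kappa-i$ vertices of $Q\cup J$. The weight of $R\cup D$ is then $\sigma=\rho-\kappa+i+1\le\rho$. Summing the eigenvalue equation over $R\cup D$, we obtain
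\[
(\rho-1)\sigma\le(\kappa-i)(n-\kappa+i)+6i\Delta=\kappa(n-\kappa)-i(n-2\kappa+i-6\Delta)<\kappa(n-\kappa).
\]
But $(\rho-1)\sigma=\rho(\rho-\kappa+1)+i\rho-\sigma\ge\lambda(\lambda-\kappa+1)$, contrary to \eqref{eq:basic}.
\end{proof}

\begin{lemma}\label{lem:clique}
If $G$ is of clique type, then along a subsequence $\lambda=h-1+o(1)$ and $n\le n_0-1+o(1)$. Moreover, there is a dense set $X$ with $z\in X$, $|X|=h$ and $x(V\setminus X)\le(1+o(1))h$.
\end{lemma}

\begin{proof}
Let $X_1$ be a near-clique. By \eqref{eq:basic},
\begin{equation}\label{eq:order}
n-h\le(\kappa+t)^2/\kappa+o(h)\le(4/3+o(1))h .
\end{equation}
If $\lambda(G-X_1)=(1-o(1))h$, apply Lemma \ref{lem:stability} to $G-X_1$. Outcome (a) contradicts \eqref{eq:order}, so we get a second near-clique $X_2$. In that case \eqref{eq:order} forces $t\ge0.6\kappa$, and at least $2t-\kappa\ge\kappa/5$ cycles of $F$ have length four. Otherwise we may assume $\lambda(G-X_1)=h-\Omega(h)$, and we put $X_2=\emptyset$.

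In both cases $Z=V\setminus(X_1\cup X_2)$ satisfies $\lambda-\lambda(G[Z])=\Omega(h)$. Write $d_i=d_{X_i}$. By Lemma \ref{lem:dense}(ii), all but $o(h)$ vertices $v\in Z$ have $d_1(v)+d_2(v)=o(h)$. So the vector $(\lambda I-A(G[Z]))x_Z$ has norm $o(h^{3/2})$. It follows that $\|x_Z\|=o(\sqrt h)$ and $x(Z)=o(h)$.

\begin{claim}
If $d_1(v)+d_2(v)\ge0.9h$, then $\min\{d_1(v),d_2(v)\}=o(h)$.
\end{claim}

\begin{proof}
Suppose that both degrees are $\Omega(h)$. Divide the cycles of $F$ into two groups whose sizes $t_1,t_2$ are proportional to $d_1(v),d_2(v)$, up to rounding. Then $t_i=\Omega(h)$, and $2t_i<d_i(v)$ because $2t\le2h/3$. Map the center to $v$, and map its neighbors in group $i$ into $N(v)\cap X_i$. Each group has $h-\Omega(h)$ non-central vertices, so the rest of group $i$ embeds greedily into $X_i$. This gives a copy of $F$.
\end{proof}

Since $x(N(z))=\lambda$, the claim applies to $z$. After exchanging $X_1$ and $X_2$ if necessary, we have $x(N(z)\cap X_1)=(1-o(1))h$. Let $X=\{v:d_1(v)\ge0.9h\}$. This set contains $X_1$ and $z$, and $|X\setminus X_1|=o(h)$ by Lemma \ref{lem:dense}(ii). So $X$ is dense, $x(X)=(1+o(1))h$ and $0\le p=h-|X|=o(h)$. Also $x(V\setminus X)\le|X_2|+x(Z)\le(1+o(1))h$. By the claim, $X$ and $X_2$ are disjoint, and the bipartite graph between them has maximum degree $o(h)$.

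Take $C$ and $C'$ from Lemma \ref{lem:dense}(ii) for $X$. Counting separately the edges that meet $C\cup C'$, we get
\begin{equation}\label{eq:cross}
e(X,X_2)\le h+o((p+1)h).
\end{equation}
Let $M=\{w\notin X:d_X(w)\ge\alpha h\}$, where $\alpha\to0$ so slowly that $\alpha h$ dominates all the $o(h)$ terms above, including $p+1$. Then $M\cap X_2=\emptyset$. For any $v\in X_1$, each vertex of $M$ has at least $\alpha h/2$ neighbors in $N(v)\cap X$. Cherries with middle vertices in $M$ can thus be chosen greedily, and Lemma \ref{lem:dense}(i) gives $|M|\le p$.

Sum the eigenvalue equation over $X$, and distinguish outside neighbors in $M$, in $C\setminus M$, in $Z\setminus C$ and in $X_2$:
\[
(\lambda-|X|+1)\,x(X)\le\sum_{w\notin X}d_X(w)x_w\le0.91h|M|+(2p+1)\alpha h+(4p+3)x(Z)+e(X,X_2).
\]
Consequently
\begin{equation}\label{eq:deficit}
\lambda-h+1+p\le0.91|M|+e(X,X_2)/h+o(p+1).
\end{equation}

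We show that $e(X,X_2)=o((p+1)h)$. If not, then by \eqref{eq:cross} we may assume that $p$ is bounded and $e(X,X_2)=\Omega(h)$. A vertex of $X$ has at most $2p+1$ neighbors in $X_2$. Otherwise it would be the center of $p+1$ four-cycles that are disjoint and lie in $X_2$ apart from this vertex, and Lemma \ref{lem:complete} would extend them to $F$. Discard the $o(h)$ edges between $X$ and $X_2$ that meet $C$ or $X\setminus X_1$. The remaining edges form a graph of bounded degree, so there is a matching of size $\Omega(h)$ between $X_1$ and $X_2$.

Two edges $vw$ and $v'w'$ of this matching, with $v,v'\in X_1$, lie on a four-cycle $vww'v'$. Use it as a cycle of $F$ with center $v$. It has two vertices outside $X$. If $|M|\ge p-1$, we can place $\max\{p-1,0\}$ cherries through $M$ on other sites and complete $F$ by Lemma \ref{lem:complete}. Hence $|M|\le p-2$. Now \eqref{eq:cross} and \eqref{eq:deficit} give $p\le0.91(p-2)+1+o(1)$, which is impossible.

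Therefore $\lambda-h+1+p\le0.91p+o(p+1)$. As $\lambda>h-1$, we get $p=0$ and $\lambda=h-1+o(1)$. Finally \eqref{eq:basic} gives $n\le\kappa+(h-1)(h-\kappa)/\kappa+o(1)=n_0-1+o(1)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:four}}\label{sec:proof}

In the next two lemmas $G$ is of clique type, $k_t\ge3$, and $X$ is given by Lemma \ref{lem:clique}. Put $m=n-h$, so that
\begin{equation}\label{eq:m}
m\le(\kappa+t)(\kappa+t-1)/\kappa+o(1).
\end{equation}
If $a\ge2$, then $t\le\kappa/2$, and so $m\le(0.9+o(1))\lambda$. For a graph $Y$ with $\lambda(Y)<\lambda$ define
\[
\omega(Y)=\one^T(\lambda I-A(Y))^{-1}\one=\sum_{\ell\ge0}\lambda^{-\ell-1}\one^TA(Y)^\ell\one .
\]
This is additive over components, and it strictly increases when an edge or a vertex is added.

Call $Y$ \emph{admissible} if it is $P_{2a+1}$-free and has $m$ vertices. For such $Y$ we have $\lambda(Y)<\lambda(G_Y)\le\lambda$. Thus $\lambda I-A(G_Y)$ is positive semidefinite, and its Schur complement at the dominating vertex gives
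\begin{equation}\label{eq:schur}
\lambda\ge\frac{h-1}{\lambda-h+2}+\omega(Y).
\end{equation}

\begin{lemma}\label{lem:omega}
An admissible graph that maximizes $\omega$ belongs to $\mathcal Y$. If $a\ge2$ and $t\ge2$, the maximum is less than $1$.
\end{lemma}

\begin{proof}
If $a=1$ the maximizer is $M_m$. If $t=1$, then $m\le\kappa+1\le2a$ and the maximizer is $K_m$. Let $a,t\ge2$, and put $\sigma=\lambda+1$. Note that $\omega(K_\nu)=\nu/(\sigma-\nu)$ is strictly convex in $\nu$.

We first show that $\omega(Y)<1$ for $Y\in\mathcal Y$. The entries of $y=(\lambda I-A(Y))^{-1}\one$ are at most $(1+\omega(Y))/\lambda$, and $\lambda\omega(Y)=m+\sum_vd(v)y_v$. So $\omega(Y)\ge1$ would imply
\begin{equation}\label{eq:heavy}
\lambda\le m+4e(Y)/\lambda .
\end{equation}
Since $e(Y)\le am$ and $a\le\kappa/t$, the right side is at most $m(1+2/t)$. This is less than $\lambda$ for $t>20$. It is also less than $\lambda$ for $3\le t\le20$, where $m\le(1/2+o(1))\lambda$.

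For $t=2$ we have $m\le\kappa+3$, $2a\le\kappa$ and $\lambda>2\kappa+1$. Then \eqref{eq:heavy} requires $e(Y)\ge(1/2-o(1))\kappa^2$, and hence $m<4a$. The graph $S^+_{m,a-1}$ has at most $(3/8+o(1))\kappa^2$ edges, so $Y$ consists of at most two cliques, each of order at most $\kappa$. By convexity $\omega(Y)\le\omega(K_\kappa\cup K_3)\le\frac{\kappa}{\kappa+2}+\frac3{2\kappa-1}<1$.

Now let $Y$ be a maximizer. For any graph $H$ of order at most $m$, the value $\omega(H)$ is the maximum of $2\cdot\one^Ty-y^T(\lambda I-A(H))y$, attained at a positive vector $y$. A Kelmans operation towards the vertex with the larger entry does not decrease this expression, and the opposite operation gives an isomorphic graph. So $\omega$ is feasible. (On graphs of order above $m$, which play no role, replace it by a large constant plus the number of edges.) By Theorem \ref{thm:alns}, each component of $Y$ is a clique of order at most $2a$, or is $W_s(\nu)$ with $1\le s\le a-1$ and $\nu>2a$.

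In a join $K_s\vee H$ of value $\omega$, the vector $y$ equals $(1+\omega)/\sigma$ on $K_s$, and so $1+\omega=(1+\omega(H))(1+s(1+\omega)/\sigma)$. Thus
\begin{equation}\label{eq:join}
\frac1{1+\omega(W_s(\nu))}=\frac1{u(s,\nu)}-\frac s\sigma,\qquad u(s,\nu)=\frac{\sigma}{\sigma-2a+2s}+\frac{\nu-2a+s}{\lambda}.
\end{equation}
For $s\ge1$ this shows that $\omega(W_s(\nu))$ is strictly convex in $\nu$. If two components of $Y$ differed from $K_{2a}$, we could move a vertex between them in either direction within these families, and one direction would increase $\omega$. So at most one component differs from $K_{2a}$.

Suppose that this component is $W_s(\nu)$ with $1\le s\le a-2$. Let $\omega_0=\max\{\omega(W_0(\nu)),\omega(W_{a-1}(\nu))\}$. Both graphs are subgraphs of members of $\mathcal Y$, so $\gamma=1/(1+\omega_0)>1/2$. The function
\[
g(s)=u(s,\nu)\Bigl(\gamma+\frac s\sigma\Bigr)=\frac12+\frac{(\gamma-\frac12)\sigma+a}{\sigma-2a+2s}+\frac{\nu-2a+s}{\lambda}\Bigl(\gamma+\frac s\sigma\Bigr)
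\]
is strictly convex on $[0,a-1]$. By \eqref{eq:join} it is at most $1$ at both endpoints. Hence $g(s)<1$, that is, $\omega(W_s(\nu))<\omega_0$. This contradicts the choice of $Y$, so $Y\in\mathcal Y$.
\end{proof}

\begin{lemma}\label{lem:exact}
We have $G\in\mathcal K$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dense}(iii), a vertex outside $X$ has at most one neighbor in $X$. Let $T$ be the set of those that have one, let $T_z=T\cap N(z)$, and let $B=V\setminus(X\cup T)$. By the same lemma, adjacent vertices of $T$ have the same neighbor in $X$, and hence $G[T]$ is $P_{2a+1}$-free.

Summing the eigenvalue equation over $X\setminus\{z\}$ gives $(\lambda-h+2)\,x(X\setminus\{z\})\le h-1+x(T\setminus T_z)$. As $\lambda-h+2>1$, we obtain
\begin{equation}\label{eq:upper}
\lambda\le x(X\setminus\{z\})+x(T_z)\le\frac{h-1}{\lambda-h+2}+x(T),
\end{equation}
with equality throughout only if $X$ is a clique and $T=T_z$. Together with \eqref{eq:schur}, this shows that
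\begin{equation}\label{eq:compare}
x(T)\ge\omega(Y)\qquad\text{for every admissible }Y .
\end{equation}
Write $\omega_T=\omega(G[T])$. Entrywise $(\lambda I-A(G[T]))x_T\le(1+x(B))\one$, so
\begin{equation}\label{eq:T}
x(T)\le\omega_T(1+x(B)).
\end{equation}
If $B=\emptyset$, it follows that $G[T]$ is an admissible maximizer of $\omega$ and that \eqref{eq:upper} is tight. Then $G\in\mathcal K$ by Lemma \ref{lem:omega}. We therefore suppose $B\ne\emptyset$ and derive a contradiction in each of three cases.

\smallskip\noindent\emph{Case 1: $t=1$.} Summing the eigenvalue equation over $T\cup B$ gives $x(T)\le|T|/(\lambda-m+1)<\omega(K_m)$. As $K_m$ is admissible, this contradicts \eqref{eq:compare}.

\smallskip\noindent\emph{Case 2: $t\ge2$ and $a\ge2$.} Let $b=|B|/\lambda$. The graph $G[T]\cup|B|K_1$ is admissible and has value $\omega_T+b$. So $\omega_T+b\le x(T)$ by \eqref{eq:compare}, and $\omega_T+b<1$ by Lemma \ref{lem:omega}. Summing the eigenvalue equation over $B$ gives $x(B)\le b\,x(T)/(1-b)$. With \eqref{eq:T} this yields $x(T)\le\omega_T+b\,x(T)$. Hence $x(T)<1$, and then $x(T)<\omega_T+b$, a contradiction.

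\smallskip\noindent\emph{Case 3: $a=1$.} By Lemma \ref{lem:dense}(iii), every vertex outside $X$ has at most one neighbor in $T$. Let $B'$ be the set of vertices of $B$ that have one. Using \eqref{eq:compare} and then summing the eigenvalue equation over $T$, we get
\[
m-1/\lambda\le(\lambda-1)\omega(M_m)\le(\lambda-1)x(T)\le|T|+x(B').
\]
Therefore $B'=B$ and
\begin{equation}\label{eq:B}
|B|-x(B)\le1/\lambda .
\end{equation}
Every vertex of $B$ thus has degree at least $\lambda-1$, and at most one of its neighbors lies outside $B$. Also $|B|\le x(V\setminus X)+1\le(1+o(1))h$. So $B$ is dense, and $|B|\le h$ by Lemma \ref{lem:dense}.

If $|B|=h$, then by Lemma \ref{lem:dense}(iii) each vertex of $T$ has at most one neighbor in $B$. This gives $|T|\ge h$ and $m\ge2h$, contrary to \eqref{eq:order}. So $h-3\le|B|\le h-1$. Put $\mu=\lambda-h+1=o(1)$. Summing the eigenvalue equation over $B$ gives $x(B)\le|B|/(1+\mu)$. Applying \eqref{eq:schur} to the edgeless graph gives $h\mu\ge m/\lambda\ge1-o(1)$. Hence $|B|-x(B)\ge|B|\mu/(1+\mu)\ge1-o(1)$, contrary to \eqref{eq:B}.
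\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that there are counterexamples with $\kappa\to\infty$. By Lemmas \ref{lem:types}, \ref{lem:split}, \ref{lem:clique} and \ref{lem:exact}, along a subsequence either $G=S^+_{n,\kappa}$, or $G\in\mathcal K$ and $n<n_0$. It remains to exclude $S^+_{n,\kappa}$ when $n<n_0-1$. Its spectral radius $\rho$ satisfies
\begin{equation}\label{eq:plus}
\rho(\rho-\kappa+1)=\kappa(n-\kappa)+\frac{2\kappa}{\rho-1}.
\end{equation}
For $n<n_0-1$ the integer $(h-1)(h-\kappa)-\kappa(n-\kappa)$ is positive, and it is a multiple of $\kappa$ if $t=1$. It is therefore at least $2\kappa/(h-2)$. By \eqref{eq:plus}, $\rho\le h-1<\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Here $\kappa=t$ and $h=3t$. By Lemmas \ref{lem:types}, \ref{lem:split} and \ref{lem:clique}, along a subsequence either $G=F_{n,t}$ or $\lambda=3t-1+o(1)$. If $n-t=2j+r$ with $r\in\{0,1\}$, then $\rho=\lambda(F_{n,t})$ satisfies
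\[
\rho-t+1=\frac{2jt}{\rho-1}+\frac{rt}{\rho}.
\]
This gives $\rho=3t-1$ at $n=7t-4$, and $\rho=3t-\frac45+o(1)$ at $n=7t-3$. Since $\rho$ increases with $n$, the first alternative is impossible for $n\le7t-4$, by \eqref{eq:basic}, and the second is impossible for $n\ge7t-3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cycle}]
Here $\kappa=k-1$ and $n_0=3k$, and for $n<3k$ the only member of $\mathcal K$ is the graph in the statement. Theorem \ref{thm:main} leaves only $n=3\kappa+2$ to be decided. At this order \eqref{eq:plus} gives $\lambda(S^+_{n,\kappa})=2\kappa+(1+o(1))/(3\kappa)$. The spectral radius $\rho$ of $K_1\vee(K_{2\kappa}\cup K_{\kappa+1})$ satisfies $\rho=\frac{2\kappa}{\rho-2\kappa+1}+\frac{\kappa+1}{\rho-\kappa}$. So $\rho=2\kappa+(1+o(1))/(2\kappa)$, which is larger.
\end{proof}

\section{Applications to minor-free spectral Tur\'an problems}\label{sec:minor}

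For large $n$, the $F$-minor-free graphs of maximum spectral radius were found by He, Li and Feng \cite{HLF} when $k_t=2$, and by Desai \cite{Desai} in general. Desai's deduction rests on the fact that $S^+_{n,\kappa}$, and $F_{n,t}$ when $k_t=2$, have no $F$-minor. The graphs in $\mathcal K$ have none either. Indeed, a minor of $G_Y$ is a subgraph of $G_{Y'}$ for some minor $Y'$ of $Y$, and $Y'$ is again $P_{2a+1}$-free. Since $F$-minor-free graphs are $F$-free, we obtain the following.

\begin{theorem}
Let $\kappa\ge\kappa_0$ and $n>h$. If $k_t\ge3$, the $n$-vertex $F$-minor-free graphs of maximum spectral radius are exactly the members of $\SPEX(n,F)$. If $k_t=2$, then $F_{n,t}$ is the unique such graph for $n\ge7t-3$, and is not such a graph for $n\le7t-4$.
\end{theorem}

We have not determined $\SPEX(n,F)$ when $k_t=2$ and $n\le7t-4$, and the family $\mathcal K$ does not suffice there. For $n=7t-4$, take disjoint copies of $K_{3t}$ and $S_{4t-4,t}$, and match the independent set of the latter into the former. No $4$-cycle uses a matching edge, so this graph is $F$-free. Give weight $1$ to the vertices of $K_{3t}$, weight $2/(3t)$ to the independent set, and weight $1/t$ to the remaining vertices. The Rayleigh quotient is then $3t-1+(2+o(1))/(3t)$. The only member of $\mathcal K$ has the smaller spectral radius $3t-1+(4/3+o(1))/(3t)$.

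\begin{question}
What is $\SPEX(n,F)$ when $k_t=2$ and $3t<n\le7t-4$? When $k_t\ge3$, does the inclusion $\SPEX(n,F)\subseteq\{S^+_{n,\kappa}\}\cup\mathcal K$ hold for every $\kappa$?
\end{question}

\end{document}
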